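\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Weak limits of Schr\"odinger maps]{Failure of weak compactness for smooth Schr\"odinger maps in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $d\geq 3$ a weak limit of smooth solutions of the Schr\"odinger map equation
$$\partial_t u=J(u)\tau(u),\qquad u:\R\times\T^d\to N,$$
with bounded energy need not be a solution. This happens at every positive energy, and for some metric in every K\"ahler class of every compact K\"ahler manifold $N$ of complex dimension at least eight. Weak compactness was known for the sphere and other Hermitian symmetric targets. The solutions are lattices of small, rapidly oscillating three-dimensional solitons, whose combined effect at frequency zero survives in the limit. They are written down explicitly, and the K\"ahler metric is then found by solving a linear equation.
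\end{abstract}

\maketitle

\section{Introduction}

Let $(N,g,J)$ be a compact K\"ahler manifold and $\T^d:=\R^d/\Z^d$. We study the Schr\"odinger map equation
\begin{equation}\label{sm}
\partial_t u=J(u)\tau(u)
\end{equation}
for maps $u:\R\times\T^d\to N$, where $\tau(u)$ is the tension field of $u(t)$. In holomorphic coordinates $\zeta^j$, with\footnote{Repeated indices are summed, and $\nabla$, $\Delta$, $\div$ act in the space variable $x$. The dot in $\nabla u^j\cdot\nabla u^l$ is complex bilinear. A \emph{potential} for $g$ is a real function $\K$ with $g_{j\bar k}=\partial_j\partial_{\bar k}\K$.} $g=g_{j\bar k}\,d\zeta^j d\bar\zeta^k$, this is the system
\begin{equation}\label{sm-coord}
g_{j\bar k}(u)\,(i\partial_t u^j+\Delta u^j)+(\partial_l g_{j\bar k})(u)\,\nabla u^j\cdot\nabla u^l=0.
\end{equation}
Smooth solutions conserve the energy $E(u):=\frac12\int|\nabla u|_g^2\,dx$. The equation is invariant under the scaling
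\begin{equation}\label{scaling}
u(t,x)\mapsto u(\lambda^2t,\lambda x),
\end{equation}
for which the energy is supercritical when $d\geq3$.

Smooth data give unique smooth solutions for a short time \cite{dw}, \cite{mcg}. For maps from $\R^d$, $d\geq2$, into the sphere, data which are small in the critical Sobolev space give global solutions \cite{bikt}. For large data in supercritical dimensions one turns to weak solutions\footnote{Embed $N$ isometrically in a Euclidean space, and let $\mathcal J(u)$ be the orthogonal projection to $T_uN$ followed by $J$. A map $u\in L^\infty_tH^1_x$ is a weak solution if $\partial_tu=\div(\mathcal J(u)\nabla u)-\nabla(\mathcal J(u))\cdot\nabla u$ in distributions. All we use is that a weak solution which is independent of $x$ is constant.}, which are obtained by compactness. A sequence of solutions with bounded energy has a subsequence converging weakly in $H^1_x$ and strongly in $L^2_x$. However, the quadratic term in \eqref{sm-coord} is only bounded in $L^1_x$, and the basic question is whether the limit still solves the equation.

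For the round sphere it does, because \eqref{sm} takes the divergence form $\partial_tu=\div(u\times\nabla u)$; this underlies the global weak solutions of Sulem, Sulem and Bardos \cite{ssb}. Nahmod, Shatah, Vega and Zeng \cite{nsvz} used Killing fields in the same way for compact Hermitian symmetric targets. For a general K\"ahler target there is no such form, and to our knowledge the question has remained open. Jerrard and Smets \cite{js} showed that the flow for maps from $\T^1$ to $S^2$ is discontinuous in the weak topology of $H^{1/2}$, but their examples have unbounded energy.

There are reasons to expect a positive answer. Weak limits of smooth harmonic maps with bounded energy are weakly harmonic, in any dimension and for any compact target \cite{schoen}, so there are no static counterexamples. In two space dimensions the same holds for approximate harmonic maps, by Bethuel \cite{bethuel}, and for wave maps, by Freire, M\"uller and Struwe \cite{fms}. Moreover, oscillation alone does no harm in \eqref{sm-coord}. Indeed, with $L:=i\partial_t+\Delta$ one has
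$$2\nabla v^j\cdot\nabla v^l=L(v^jv^l)-v^jLv^l-v^lLv^j .$$
Suppose that smooth solutions $u_n$ of bounded energy converge \emph{uniformly} to $u$. In a chart $Lu_n$ is locally bounded in $L^1$, so for $v=u_n-u_{n'}$ the right-hand side tends to zero in distributions. Sending $n'$ and then $n$ to infinity shows that $\nabla u_n^j\cdot\nabla u_n^l\rightharpoonup\nabla u^j\cdot\nabla u^l$, and so $u$ is a solution. A counterexample must therefore contain small structures of large amplitude which do not disperse.

Our main result is that such counterexamples exist in all supercritical dimensions.

\begin{theorem}[Failure of weak compactness]\label{main}
Let $(N,g_0,J)$ be a compact K\"ahler manifold of complex dimension at least $8$, and let $\mathcal O\subset N$ be open and non-empty. Then there exist a smooth K\"ahler metric $g$ on $(N,J)$, in the K\"ahler class of $g_0$ and equal to $g_0$ outside $\mathcal O$, and a non-constant closed geodesic $\gamma:\R\to N$ of $g$, with the following property. For every $d\geq3$ and $E>0$ there are smooth solutions $u_n:\R\times\T^d\to(N,g)$ of \eqref{sm} such that $E(u_n)\to E$ and
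$$\sup_{|t|\leq T}\|u_n(t)-\gamma(Et)\|_{L^2_x(\T^d)}\to0\quad\hbox{for every }T>0.$$
The limit $u(t,x)=\gamma(Et)$ is not a weak solution on any time interval.
\end{theorem}

By interpolation the data $u_n(0)$ converge to a constant map in $H^s_x$ for every $s<1$. Thus for any $t\neq0$ the time $t$ solution map is discontinuous from $H^s_x$ into distributions, even on data of arbitrarily small energy that generate global smooth solutions.

The structures we use are supplied by our second result.

\begin{theorem}[Three-dimensional solitons]\label{soliton}
For the metric $g$ of Theorem \ref{main} there is a smooth solution $U:\R\times\R^3\to N$ of \eqref{sm} which has finite energy, is periodic and non-constant in $t$, and tends to $\gamma(0)$ as $|x|\to\infty$, uniformly in $t$.
\end{theorem}

Both theorems are derived in Section \ref{model-sec} from a statement about one model target. The mechanism is as follows. When rescaled to size $r$, the soliton has energy $\sim r$ and oscillates with frequency $\sim r^{-2}$. Its self-interaction also produces a static source of total strength $\sim r$, visible as a Coulomb tail $r/|x|$. A lattice of $\sim1/r$ solitons therefore has bounded energy and converges weakly to a constant, but exerts a force of size one. This is the scaling of the ``strange term'' of Cioranescu and Murat \cite{cm} in perforated domains.

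The obstacle to the existence of the soliton is Derrick's identity \cite{derrick}. In flat coordinates $e^{i\lambda t}\phi(x)$ is a solution when $\Delta\phi=\lambda\phi$. Free waves occupy only the half-line $\lambda\leq0$, and components with $\lambda>0$ can decay exponentially. Derrick's identity rules out a soliton built from the latter alone. We therefore add a component with $\lambda<0$, and keep it from radiating by coupling it to a decaying one; in the physics literature such objects are called embedded solitons \cite{ymk}. As in Tao's work \cite{tao} on blowup for Schr\"odinger systems, we choose the solution first and the nonlinearity afterwards. Here the nonlinearity has to come from a K\"ahler potential, and one potential has to serve infinitely many solutions.

The metric we construct is smooth but not real analytic, and we have not tried to minimize the dimension of $N$. We make no claim about $d=2$. Nor does Theorem \ref{main} assert that global weak solutions fail to exist.

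\section{Reduction to a model target}\label{model-sec}

Our model is the complex manifold
$$Y:=\C\times\C\times(\C/2\pi i\Z)\times\C^4\times\C$$
with coordinates $\zeta=(z,b,w,q,p)$. Its flat metric has the potential
$$\K_0:=|z|^2+|b|^2+2(\Re w)^2+|q|^2+|p|^2 .$$
We identify $\R^8$ with the set of points of $Y$ whose coordinates are all real. Given an integer $\omega\geq1$ and $c\in\R$, define the holomorphic flow
$$R^c_t(z,b,w,q,p):=(e^{it}z,\ e^{-i\omega t}b,\ w+ict,\ q,\ p).$$
Call $\Phi\in C^\infty_c(Y;\R)$ \emph{admissible} if it is invariant under all the $R^c_t$, it vanishes near $\{z=0\}$, and $\K_0+\Phi$ is strictly plurisubharmonic. We then give $Y$ the metric $g$ with potential $\K_0+\Phi$, for which the $R^c_t$ are isometries.

For $\eps>0$ let $\Omega_\eps:=[-\frac1{2\eps},\frac1{2\eps}]^3$, and let $\Omega_0:=\R^3$. We say that a function on $\R^3$ is \emph{$\Omega_\eps$-periodic} if it is invariant under $\eps^{-1}\Z^3$; for $\eps=0$ this is no condition. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

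\begin{proposition}[Model solutions]\label{model}
There exist an integer $\omega\geq1$, an admissible $\Phi$, positive numbers $\eps_n\to\eps_\infty:=0$, and smooth $\Omega_{\eps_n}$-periodic maps $\psi_n:\R^3\to\R^8\cap\{z>0\}$ for $n=1,2,\ldots,\infty$, with the following properties.
\begin{itemize}
\item[(i)] (Equation) The map $U_n(t,x):=R_t^{\eps_n^3}\psi_n(x)$ solves \eqref{sm}.
\item[(ii)] (Energy) The quantities $e_n:=\frac12\int_{\Omega_{\eps_n}}|\nabla\psi_n|_g^2\,dx$ satisfy $e_n\to e_\infty$ and $0<e_\infty<\infty$.
\item[(iii)] (Decay) For $x\in\Omega_{\eps_n}$ we have $|\psi_n(x)|\leq C(\langle x\rangle^{-1}+1/n)$, with $C$ independent of $n$.
\end{itemize}
\end{proposition}

The proof occupies the remaining sections. We first explain why it suffices.

\begin{proof}[Proof of Theorems \ref{main} and \ref{soliton}]
We begin with the target $Y$. The curve $\gamma(s):=(0,0,is/e_\infty,0,0)$ is a closed geodesic, since the metric is flat near it. The map $U_\infty$ has all the properties listed in Theorem \ref{soliton}.

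For Theorem \ref{main} we may take $d=3$, since solutions can be extended to be independent of further variables. Choose positive integers $M_n$ with $M_n^2\eps_n\to E/e_\infty$, put $\lambda_n:=M_n/\eps_n$, and set
$$u_n(t,x):=U_n(\lambda_n^2t,\lambda_nx).$$
By \eqref{scaling} this is a solution. It has period $1/M_n$ in each space variable, so it descends to $\T^3$, and
$$E(u_n)=\lambda_n^2\eps_n^3e_n=M_n^2\eps_ne_n\to E.$$
The flat distance from $u_n(t,x)$ to the point $(0,0,i\lambda_n^2\eps_n^3t,0,0)$ is at most $|\psi_n(\lambda_nx)|$. By (iii) this has $L^2(\T^3)$ norm $O(\eps_n+1/n)$. Since $\lambda_n^2\eps_n^3\to E/e_\infty$, we obtain the claimed convergence. The limit is independent of $x$ and is not constant on any time interval, so it is not a weak solution.

It remains to move these solutions into $N$. By (iii), their images and the support of $\Phi$ lie in a region $|\Re w|<A$. Use $w':=e^w$ as a coordinate, and extend the metric $|dw'|^2/|w'|^2$ from the annulus $e^{-A}\leq|w'|\leq e^A$ to a smooth conformal metric on $\C$. This extension has a global potential, which we use in place of $2(\Re w)^2$. After taking the product with a flat factor, we obtain a smooth strictly plurisubharmonic function $\K$ on $\C^m$, $m:=\dim_\C N$. All our solutions, and $\gamma$, take values in a fixed open ball $\mathcal B\subset\C^m$.

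Choose holomorphic coordinates on a ball $\{|\zeta|\leq r\}\subset\mathcal O$ in which $g_0$ has a potential $\varphi$ with $\varphi(0)=0$ and $\varphi\geq|\zeta|^2/2$. Put $\kappa:=r^2/32$, so that $\varphi\geq4\kappa$ for $r/2\leq|\zeta|\leq r$. Take $\sigma>0$ so small that $\sigma\mathcal B\subset\{|\zeta|<r/2\}$ and $\varphi\leq\kappa$ on $\sigma\mathcal B$. Then take $\delta>0$ so small that
$$\varphi_1(\zeta):=\tfrac52\kappa+\delta\K(\zeta/\sigma)$$
lies between $2\kappa$ and $3\kappa$ for $|\zeta|\leq r$. Let $\mu$ be a smooth convex function with $\mu(s)=|s|$ for $|s|\geq\kappa$, and form the regularized maximum
$$\varphi_2:=\tfrac12\bigl(\varphi+\varphi_1+\mu(\varphi-\varphi_1)\bigr).$$
Since $|\mu'|\leq1$ and $\mu''\geq0$, the complex Hessian of $\varphi_2$ dominates a convex combination of those of $\varphi$ and $\varphi_1$, and so is positive. Also $\varphi_2=\varphi$ for $r/2\leq|\zeta|\leq r$, and $\varphi_2=\varphi_1$ on $\sigma\mathcal B$. Replacing $\varphi$ by $\varphi_2$ thus gives a K\"ahler metric on $N$ in the same class, unchanged outside $\mathcal O$. It contains a copy of $\mathcal B$ with the model metric multiplied by $\delta$. This factor does not affect \eqref{sm}. It multiplies all energies by $\delta$, which we absorb by reparametrizing $\gamma$.
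\end{proof}

\section{K\"ahler metrics with a prescribed real part}\label{kahler-sec}

In this section we turn the search for $\Phi$ into a real problem. Let $h$ be a smooth function on $\R^8$ with values in the symmetric $4\times4$ matrices. We regard it as a tensor $h_{jk}$ on $\R^8$ whose entries vanish unless both indices belong to the variable $q$. For a map $\psi:\R^3\to\R^8$ define
\begin{equation}\label{Tdef}
\mathcal T[h,\psi]_k:=\div\bigl(h_{jk}(\psi)\nabla\psi^j\bigr)-\tfrac12(\partial_kh_{jl})(\psi)\,\nabla\psi^j\cdot\nabla\psi^l .
\end{equation}
Note that this is linear in $h$. We write $\psi^*h$ for the $3\times3$ matrix with entries $h_{jk}(\psi)\partial_\mu\psi^j\partial_\nu\psi^k$. Finally, let
\begin{equation}\label{Fdef}
F_c[\psi]:=\Delta\psi+(-\psi^z,\ \omega\psi^b,\ -c,\ 0,\ 0),
\end{equation}
which is the value of $(i\partial_t+\Delta)R_t^c\psi$ at $t=0$.

\begin{lemma}[Extension lemma]\label{extend}
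Suppose that $h$ is compactly supported in $\{z>0\}$ and that $h\geq-\frac34I$. Then for each integer $\omega\geq 1$ there is an admissible $\Phi$ with the following property. For every $c\in\R$ and every smooth $\psi:\R^3\to\R^8\cap\{z>0\}$, the map $R^c_t\psi$ solves \eqref{sm} if and only if
\begin{equation}\label{real-eq}
F_c[\psi]+\mathcal T[h,\psi]=0.
\end{equation}
Moreover $|\nabla\psi|_g^2=|\nabla\psi|^2+\tr\psi^*h$.
\end{lemma}

\begin{proof}
For $z\neq0$ put $b':=b\,(z/|z|)^\omega$ and
$$P(\zeta):=(|z|,\ \Re b',\ \Re w,\ \Re q,\ \Re p)\in\R^8.$$
The map $P$ is invariant under the flows $R^c_t$ and under complex conjugation, and it is the identity on $\R^8\cap\{z>0\}$. Let $\theta:\R\to[0,1]$ be an even bump function equal to $1$ near $0$, and set
$$\tilde h(\zeta):=\theta(\Im b')\,\theta(\Im p)\,h(P(\zeta)).$$
This vanishes near $\{z=0\}$ and so extends smoothly to $Y$. It is independent of $y:=\Im q$, has bounded derivatives, and satisfies $\tilde h\geq-\frac34I$.

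Let $\chi_1:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\delta>0$ the function $\chi(y):=\chi_1(\delta\log(|y|/\delta))$ equals $1$ near $0$, is supported in $|y|\leq\delta$, and satisfies
$$|y|\,|D\chi|+|y|^2|D^2\chi|\leq C\delta.$$
We take
$$\Phi:=2\chi(y)\ y\cdot\tilde h\,y .$$
This function is compactly supported and invariant, and vanishes near $\{z=0\}$. In its complex Hessian, the terms in which a derivative falls on $\chi$ are $O(\delta)$, by the last estimate. The terms in which a derivative falls on $\tilde h$ retain a factor of $y$, so they are $O(\delta)$ too. The remaining term is $\chi\tilde h$. Hence the complex Hessian of $\K_0+\Phi$ is at least $(\frac14-O(\delta))I$, and $\Phi$ is admissible for small $\delta$.

Now write $\zeta=\xi+i\eta$, near a real point with $z>0$. Since $\tilde h$ is even in $\eta$,
$$\Phi=2h_{jk}(\xi)\eta^j\eta^k+O(|\eta|^4).$$
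Applying $\partial/\partial\zeta^j=\frac12(\partial_{\xi^j}-i\partial_{\eta^j})$ and its conjugate, we find that at $\eta=0$
$$g_{j\bar k}=\delta_{jk}+h_{jk},\qquad
\partial_lg_{j\bar k}=\tfrac12\bigl(\partial_{\xi^l}h_{jk}+\partial_{\xi^j}h_{lk}-\partial_{\xi^k}h_{jl}\bigr).$$
The first identity gives the formula for $|\nabla\psi|_g^2$. As the $R_t^c$ are holomorphic isometries, it is enough to test \eqref{sm-coord} at $t=0$. The flow does not move $q$, so $h_{jk}F_c[\psi]^j=h_{jk}\Delta\psi^j$. The left-hand side of \eqref{sm-coord} at $t=0$ is therefore
$$F_c[\psi]^k+h_{jk}\Delta\psi^j+\bigl(\partial_lh_{jk}-\tfrac12\partial_kh_{jl}\bigr)\nabla\psi^j\cdot\nabla\psi^l,$$
which is the $k$-th component of the left-hand side of \eqref{real-eq}.
\end{proof}

\section{Reduction to a linear equation}\label{linear-sec}

We shall solve \eqref{real-eq} by prescribing the map and treating $h$ as the unknown. Different periods will require different tensors, and the variable $p$ is there to keep them apart. We drop it for the moment and work in $\R^7$, with coordinates $(z,b,w,q)$; the definitions \eqref{Tdef} and \eqref{Fdef} carry over.

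\begin{proposition}[The cell problem]\label{cell}
There exist $\eps_0>0$, an integer $\omega\geq1$, and for each $0\leq\eps\leq\eps_0$ a smooth $\Omega_\eps$-periodic map $\phi_\eps:\R^3\to\R^7\cap\{z>0\}$ and a symmetric $4\times4$ matrix function $h_\eps$ on $\R^7$, with the following properties.
\begin{itemize}
\item[(i)] (Regularity) The function $(\eps,\xi)\mapsto h_\eps(\xi)$ is smooth on $[0,\eps_0]\times\R^7$. The $h_\eps$ are supported in a fixed compact subset of $\{z>0\}$.
\item[(ii)] (Positivity) We have $h_\eps\geq-\frac34I$.
\item[(iii)] (Equation) We have $F_{\eps^3}[\phi_\eps]+\mathcal T[h_\eps,\phi_\eps]=0$ on $\R^3$.
\item[(iv)] (Decay) We have $|\phi_\eps(x)|\leq C\langle x\rangle^{-1}$ on $\Omega_\eps$, uniformly in $\eps$.
\item[(v)] (Energy) The integral $\int_{\Omega_\eps}(|\nabla\phi_\eps|^2+\tr\phi_\eps^*h_\eps)\,dx$ is finite, positive, and continuous at $\eps=0$.
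\end{itemize}
\end{proposition}

Let us deduce Proposition \ref{model}. Put $\eps_n:=2^{-n}\eps_0$. For each $n$ take a bump function with values in $[0,1]$ which equals $1$ near $1/n$, using rescalings of a fixed bump to disjoint intervals of length comparable to $n^{-2}$. Summing these with coefficients $\eps_n$ gives a smooth function $\varepsilon:\R\to[0,\eps_0]$ which equals $\eps_n$ near $1/n$ and vanishes to infinite order at $0$. Let $\theta_1:\R\to[0,1]$ be a bump function equal to $1$ on $[-1,2]$, and define
$$h(\xi,p):=\theta_1(p)\,h_{\varepsilon(p)}(\xi),\qquad\psi_n:=(\phi_{\eps_n},1/n),$$
where $1/\infty:=0$. By (i) and (ii), Lemma \ref{extend} applies to $h$.

The first seven components of \eqref{real-eq} for $\psi_n$, with $c=\eps_n^3$, are exactly (iii). In the $p$ component the only term that could be non-zero is the one containing $\partial_ph$, and $\partial_ph=0$ at $p=1/n$ and at $p=0$. This proves Proposition \ref{model}(i). The other two claims follow from (v) and (iv).

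We are left with Proposition \ref{cell}. The next section defines $\phi_\eps$, and the last two solve (iii) for $h_\eps$.

\section{Description of the maps $\phi_\eps$}\label{profile-sec}

Let $D_r$ be the closed ball of radius $r$ about the origin of $\R^3$. Fix three smooth radial functions:
\begin{itemize}
\item $\rho\geq0$, supported in $D_1$, with $\rho(0)>0$ and $\int\rho=1$;
\item $a$, supported in $D_2$, with negative radial derivative for $0<|x|\leq1$;
\item $B_0$, supported in $D_4$ and equal to $1$ on $D_2$.
\end{itemize}
We assume $\eps_0\leq1/20$, so that $D_7$ lies in the interior of $\Omega_\eps$, and we extend these functions from $\Omega_\eps$ periodically without changing notation.

For $\eps=0$ set
$$Z_0:=\rho*\frac{e^{-|x|}}{4\pi|x|},\qquad W_0:=\rho*\frac1{4\pi|x|}.$$
For $\eps>0$ let $Z_\eps$ and $W_\eps$ be the $\Omega_\eps$-periodic solutions of
\begin{equation}\label{ZW}
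\Delta Z_\eps-Z_\eps=-\rho,\qquad\Delta W_\eps=\eps^3-\rho,
\end{equation}
with $W_\eps$ of mean zero. The equations \eqref{ZW} also hold for $\eps=0$. With a constant $0<\beta\leq1$ to be chosen in the next section, define
$$B:=\beta B_0,\qquad Q_\eps:=(\nabla W_\eps,\,a),\qquad\phi_\eps:=(Z_\eps,\,B,\,W_\eps,\,Q_\eps).$$
By \eqref{ZW}, the error in the flat equation is
\begin{equation}\label{error}
F:=F_{\eps^3}[\phi_\eps]=\bigl(-\rho,\ \Delta B+\omega B,\ -\rho,\ (-\nabla\rho,\Delta a)\bigr).
\end{equation}
In the cell $\Omega_\eps$ it is supported in $D_4$.

\begin{lemma}\label{profile}
If $\eps_0$ is small enough, independently of $\beta$, then the following hold for $0\leq\eps\leq\eps_0$.
\begin{itemize}
\item[(a)] $Z_\eps\geq Z_0>0$, and $Z_\eps$, $W_\eps$ are even in each coordinate.
\item[(b)] $\phi_\eps(x)$ is smooth in $(\eps,x)\in[0,\eps_0]\times D_7$. On $\Omega_\eps$ we have
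$$|\phi_\eps-\phi_0|\leq C\eps,\qquad|\nabla(\phi_\eps-\phi_0)|\leq C\eps^2.$$
\item[(c)] $Q_\eps$ is an immersion of $D_7$, and $\phi_\eps$ is an embedding of $D_7$.
\item[(d)] There is $\eta_0>0$ such that $W_\eps(x)\geq W_\eps(x')+\eta_0$ whenever $x\in D_4$ and $x'\in\Omega_\eps\setminus D_5$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eps>0$ we have $Z_\eps(x)=\sum_{k\in\Z^3}Z_0(x+k/\eps)$. Together with uniqueness for \eqref{ZW}, this gives (a). On $\Omega_\eps$ the sum over $k\neq0$ is exponentially small in $1/\eps$, and so are all its derivatives in $\eps$ and $x$.

The mean zero Green function of $-\Delta$ on $\T^3$ has the form $\frac1{4\pi|y|}+G(y)$, with $G$ smooth on $(-1,1)^3$. By scaling,
$$W_\eps(x)=W_0(x)+\eps\int_{D_1}\rho(x')\,G(\eps(x-x'))\,dx'\qquad\hbox{for }x\in\Omega_\eps.$$
These two formulas give (b).

Since $D_7$ is compact, (b) reduces (c) to showing that $Q_0$ is an immersion and that $(W_0,Q_0)$ is injective. Let primes denote derivatives in $r=|x|$. Then $W_0'(r)=-(4\pi r^2)^{-1}\int_{D_r}\rho<0$ for $r>0$. Hence $W_0$ determines $|x|$, and $\nabla W_0$ then determines $x$. At the origin the Hessian of $W_0$ is $-\frac13\rho(0)I$. Elsewhere it has the non-zero eigenvalue $W_0'/r$ in the angular directions and the eigenvalue $W_0''$ in the radial one. We have $W_0''>0$ for $r\geq1$, while $a'\neq0$ for $0<r\leq1$. So the differential of $Q_0$ is injective everywhere.

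Finally, $W_0$ is decreasing and equals $1/(4\pi r)$ for $r\geq1$, so (d) follows from (b).
\end{proof}

We fix such an $\eps_0$. Since $|\phi_0|\leq C\langle x\rangle^{-1}$, and $\eps\leq C\langle x\rangle^{-1}$ on $\Omega_\eps$, part (b) gives Proposition \ref{cell}(iv). Also $\nabla\phi_0=O(\langle x\rangle^{-2})$ is square integrable, and $\int_{\Omega_\eps}|\nabla(\phi_\eps-\phi_0)|^2=O(\eps)$. Therefore
\begin{equation}\label{flat-energy}
\int_{\Omega_\eps}|\nabla\phi_\eps|^2\,dx\to\int_{\R^3}|\nabla\phi_0|^2\,dx<\infty\qquad\hbox{as }\eps\to0.
\end{equation}

From now on we omit the subscript $\eps$. Every object below depends smoothly on $\eps\in[0,\eps_0]$, and all constants are uniform in $\eps$ by compactness. We write $dQ$ for the $4\times3$ Jacobian matrix of $Q$.

\section{The tangential equation}\label{tangent-sec}

We first consider the components of the equation $F+\mathcal T[h,\phi]=0$ which are tangent to the image of $\phi$. For a symmetric $3\times3$ matrix $H$ put
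$$S(H):=H-\tfrac12(\tr H)I.$$
Let $H=\phi^*h$. The chain rule gives
\begin{align*}
\partial_\nu H_{\nu\mu}&=\div\bigl(h_{jk}(\phi)\nabla\phi^j\bigr)\,\partial_\mu\phi^k+h_{jk}(\phi)\nabla\phi^j\cdot\nabla\partial_\mu\phi^k,\\
\tfrac12\partial_\mu\tr H&=\tfrac12(\partial_kh_{jl})(\phi)\,(\nabla\phi^j\cdot\nabla\phi^l)\,\partial_\mu\phi^k+h_{jk}(\phi)\nabla\phi^j\cdot\nabla\partial_\mu\phi^k.
\end{align*}
Subtracting, we obtain the stress-energy identity
\begin{equation}\label{stress}
\mathcal T[h,\phi]\cdot\partial_\mu\phi=\partial_\nu S(\phi^*h)_{\nu\mu}.
\end{equation}
The tangential equation thus involves $h$ only through $\phi^*h$. It is easy to solve; the point is to find a solution that is compactly supported and not too negative.

\begin{lemma}\label{tangent}
If $\beta$ is small enough, and the integer $\omega$ is then large enough, there is a smooth symmetric matrix field $H$ supported in $D_4$ such that on $D_7$
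\begin{equation}\label{tan-eq}
F\cdot\partial_\mu\phi+\partial_\nu S(H)_{\nu\mu}=0\qquad(\mu=1,2,3)
\end{equation}
and
\begin{equation}\label{tan-pos}
H\geq-\tfrac12\,dQ^TdQ.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{error} we have $F\cdot\partial_\mu\phi=f_\mu+(\Delta B+\omega B)\partial_\mu B$, where
$$f_\mu:=-\rho\,\partial_\mu(Z+W)-\nabla\rho\cdot\nabla\partial_\mu W+\Delta a\,\partial_\mu a.$$
The function $f_\mu$ is supported in $D_2$ and does not depend on $\beta$ or $\omega$. By Lemma \ref{profile}(a) it is odd in $x_\mu$. Extend it by zero to $\R^3$, and let $s_\mu$ be its primitive in the variable $x_\mu$, starting from $-\infty$. By oddness $f_\mu$ has integral zero on every line parallel to the $x_\mu$ axis, so $s_\mu$ is also supported in $D_2$. Put $\Sigma:=\operatorname{diag}(s_1,s_2,s_3)$ and
$$H^0:=(\tr\Sigma)I-\Sigma.$$
Then $S(H^0)=-\Sigma$, and so $\partial_\nu S(H^0)_{\nu\mu}=-f_\mu$.

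For the remaining term put
$$H^1:=\omega B^2I-\nabla B\otimes\nabla B.$$
Because $\tr I=3$, we have
$$-S(H^1)=\nabla B\otimes\nabla B-\tfrac12|\nabla B|^2I+\tfrac12\omega B^2I,$$
and the divergence of the right-hand side is $(\Delta B+\omega B)\nabla B$. Hence $H:=H^0+H^1$ solves \eqref{tan-eq}.

By Lemma \ref{profile}(c) the matrix $dQ^TdQ$ is uniformly positive definite on $D_7$. We can therefore choose $\beta$ so small that $\nabla B\otimes\nabla B\leq\frac12dQ^TdQ$. Next, $H^0$ is bounded independently of $\omega$, and $B=\beta$ on its support. So $H^0+\omega B^2I\geq0$ once $\omega$ is large. This gives \eqref{tan-pos}.
\end{proof}

The last step depends on the coordinates $z$ and $b$ rotating in opposite directions. Indeed, for $\eps=0$ Derrick's identity for the solution reads
$$E(U_\infty)=\tfrac32\int_{\R^3}(\omega B^2-Z^2)\,dx,$$
so that the component $B$ cannot be dispensed with. The role of $Z$ was seen in Lemma \ref{extend}: as it never vanishes, the phase of $z$ lets an invariant potential exert a force on $b$ even where $b=0$.

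\section{The normal equation}\label{normal-sec}

We now complete the proof of Proposition \ref{cell}, with $\beta$, $\omega$ and $H$ as in Lemma \ref{tangent}. By Lemma \ref{profile}(c) there is $r_0>0$ such that
$$(x,v)\mapsto\xi=\phi(x)+v$$
is a diffeomorphism onto an open subset of $\R^7$, where $|x|<6$ and $v$ ranges over the vectors of length less than $r_0$ normal to the image of $d\phi(x)$. We use $(x,v)$ as coordinates on this tube.

Let $\Lambda:=(dQ^TdQ)^{-1}dQ^T$, which is a left inverse of $dQ$, and define on the tube
$$h^0(x,v):=\Lambda(x)^TH(x)\Lambda(x).$$
Then $\phi^*h^0=dQ^Th^0\,dQ=H$. The matrix $\Lambda^TdQ^TdQ\,\Lambda$ is the orthogonal projection onto the image of $dQ$, so \eqref{tan-pos} gives $h^0\geq-\frac12I$. By \eqref{stress} and \eqref{tan-eq}, the remaining error
$$F':=F+\mathcal T[h^0,\phi]$$
is a normal vector field along $\phi$. It is supported in $D_4$.

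A normal error can be cancelled by a tensor that vanishes on the image of $\phi$. Write $|dQ|^2:=\tr(dQ^TdQ)>0$, and set
$$\ell(x,v):=\frac{2\,F'(x)\cdot v}{|dQ(x)|^2},\qquad h^1:=\ell\,I.$$
At $v=0$ the function $\ell$ vanishes, and since $F'$ is normal, its gradient in $\R^7$ there is $2F'/|dQ|^2$. Only the second term of \eqref{Tdef} contributes, and
$$\mathcal T[h^1,\phi]=-\tfrac12\cdot\frac{2F'}{|dQ|^2}\,|dQ|^2=-F'.$$
Hence
\begin{equation}\label{local}
F+\mathcal T[h^0+h^1,\phi]=0\qquad\hbox{for }|x|<6.
\end{equation}

Finally we localize. Choose $0<r<r_0$ so small that
$$r<\eta_0,\qquad r<\min_{D_4}Z_0,\qquad|\ell|\leq\tfrac14\hbox{ for }|v|\leq r.$$
Let $\theta_2:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$, and define
$$h:=\theta_2(|v|/r)\,(h^0+h^1).$$
This is supported in the compact set $\{x\in D_4,\ |v|\leq r\}$, so it extends by zero to a function on $\R^7$ which is smooth in $(\eps,\xi)$. On its support we have $z\geq\min_{D_4}Z_0-r>0$ by Lemma \ref{profile}(a), and clearly $h\geq-\frac34I$. This proves (i) and (ii).

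To prove (iii) it suffices by periodicity to consider $x\in\Omega_\eps$. If $|x|<6$, then $h=h^0+h^1$ near $\phi(x)$, and the equation is \eqref{local}. If $|x|>5$, then $F(x)=0$. In this case Lemma \ref{profile}(d) and the inequality $r<\eta_0$ show that $W(x)$ is smaller than every value taken by $w$ on the support of $h$. Thus $h$ vanishes near $\phi(x)$, and the equation holds again.

The same two cases show that $\phi^*h=H$ throughout $\Omega_\eps$. Since $H$ is supported in $D_4$ and is continuous in $\eps$, the integral in (v) is finite and continuous at $\eps=0$ by \eqref{flat-energy}. By (ii) it is at least $\frac14\int_{\Omega_\eps}|\nabla\phi|^2>0$. Proposition \ref{cell} is now proved, and with it Proposition \ref{model} and Theorems \ref{main} and \ref{soliton}.

\end{document}
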